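\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\sHom}{\mathscr{H}\!om}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}
\title[A short proof of Kawamata-Viehweg vanishing]{A short proof of Kawamata-Viehweg vanishing for del Pezzo surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Das's Kawamata-Viehweg vanishing theorem for del Pezzo surfaces over arbitrary fields of characteristic $p>3$. It runs no minimal model program, and it takes neither Kodaira vanishing nor geometric normality as an input.
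\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Raynaud's surfaces \cite{Ray78} show that vanishing theorems of Kodaira type need extra hypotheses in characteristic $p>0$. Over imperfect fields, ampleness of $-K_X$ is not enough even in dimension two: Schr\"oer \cite{Sch07} and Maddock \cite{Mad16} found del Pezzo surfaces with $H^1(X,\mcO_X)\neq0$ in characteristic $2$. In the positive direction, Cascini and Tanaka \cite[Proposition A.1]{CT18} proved Kawamata-Viehweg vanishing for smooth del Pezzo surfaces over algebraically closed fields. Ye and Zhu \cite[Proposition 5.12]{YZ26} have recently given another proof of that case. Over arbitrary fields of characteristic $p>3$, Patakfalvi and Waldron \cite[Theorem 1.9]{PW17} proved Kodaira vanishing on normal del Pezzo surfaces, and Das \cite{Das17} used their work to obtain the following theorem. The purpose of this article is to give a simpler proof of it.

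\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $k$ be any field of characteristic $p>3$, let $(X,\Delta\geq0)$ be a projective KLT surface pair over $k$, and let $D$ be a $\mbZ$-divisor with $D-(K_X+\Delta)$ nef and big. Suppose that $-K_X$ is an ample Cartier divisor, and that either
\begin{enumerate}
\item $X$ is regular, or
\item $D$ is effective.
\end{enumerate}
Then $H^i(X,\mcO_X(D))=0$ for every $i>0$.
\end{theorem}

The proof in \cite{Das17}, like the one in \cite{CT18}, runs an MMP to make $D-K_X$ nef, and transports cohomology along it by relative Kawamata-Viehweg vanishing. It then uses Tanaka's asymptotic vanishing theorem, an injectivity lemma of Cascini and Tanaka, and both the Kodaira vanishing and the geometric normality theorems of \cite{PW17}. Two later results overlap with Theorem \ref{thm:intro}. Bernasconi and Martin \cite[Proposition 3.6]{BM23} show that $H^1(X,\mcO_X(-L))=0$ for a nef and big Cartier divisor $L$ on a canonical del Pezzo surface when $p>3$. They use the base point free theorem and the base change formula of \cite{PW17}. Bhutani \cite{Bhu25} treats all surfaces of del Pezzo type when $p>5$, using the threefold MMP and the case of perfect fields \cite{ABL22}.

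We stay on $X$, prove case (2) first, and deduce case (1) from it. There are three steps.
\begin{itemize}
\item Frobenius is injective on $H^1(X,\mcO_X(-L))$ when $L$ is nef, big and Cartier. In particular $H^1(X,\mcO_X)=0$.
\item If $D$ is effective, one can pass from $0$ to $D$ by adding one curve at a time, keeping $H^1$ equal to zero. This gives (2).
\item If $X$ is regular, then $L=D-K_X$ is already nef, so there is nothing to contract. For large $e$, case (2) applies to a member of $|K_X+p^eL|$, and the first step gives (1).
\end{itemize}
Apart from textbook material (duality, Serre vanishing, Riemann-Roch, Bertini and Kodaira's lemma), we quote only the Miyaoka-Mori bend and break theorem and, when $X$ is singular, the $\mbQ$-factoriality of KLT surfaces.

The method of the first step is known. It combines Ekedahl's inseparable cover \cite{Eke88} with bend and break, as in \cite[II.6]{Kol96}, \cite{PW17} and \cite{BM23}. We prove it in full, replacing the base change formula by a short minimality argument. The underlying idea of alternating field extensions with normalizations is taken from Tanaka \cite{Tan18b, Tan19}. Adding curves one at a time is in the tradition of Ramanujam's connectedness lemma \cite{Ram72}, and the closest work is Enokizono's on connecting chains \cite[Section 3]{Eno21}. There the chains lie in an effective divisor $L$, and over an imperfect field they show that $H^0(L,\mcO_L)$ is a purely inseparable extension of the ground field. We build the chain in the adjoint divisor $D$ instead, so that no field extension has to be ruled out. The simplification comes mainly from this (Proposition \ref{pro:effective}) and from the reduction of (1) to (2).

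\section{Preliminaries}
A \emph{surface} (resp.\ \emph{curve}) over a field $k$ is an integral separated $k$-scheme of finite type and of dimension $2$ (resp.\ $1$). It need not be normal or geometrically reduced. A \emph{$\mbZ$-divisor} is a Weil divisor with integer coefficients, while the boundary $\Delta$ may have real coefficients. Intersection numbers and Euler characteristics are computed over the ground field. On a normal surface $X$ we regard $\mcO_X(D)$ as a subsheaf of the function field $K(X)$, and we write $H^i(X,D)$ for $H^i(X,\mcO_X(D))$.

\begin{definition}
As in \cite{Das17}, a \emph{normal del Pezzo surface} is a normal projective surface whose anticanonical divisor is Cartier and ample. If its local rings are regular, we call it a \emph{regular del Pezzo surface}.
\end{definition}

\begin{remark}\label{rmk:positivity}
Let $H$ and $L$ be Cartier divisors on a projective surface, with $H$ ample. Then $L$ is nef and big if and only if $L^2>0$ and $H+mL$ is ample for all $m\geq0$. So this property, like ampleness, is preserved by finite surjective pullback and by extension of the ground field.
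\end{remark}

\subsection{Duality}\label{sbs:duality}
We use the following facts from \cite[III.7]{Har77} and \cite[Section 5.5]{KM98}. A projective surface $V$ over $k$ has a dualizing sheaf $\omega_V$. It commutes with extension of $k$, and it is unchanged if $V$ is viewed over a finite extension of $k$ contained in $H^0(V,\mcO_V)$. If $\pi:W\to V$ is a finite surjective morphism of projective surfaces, then
\begin{equation}\label{eqn:finite}
\pi_*\omega_W\cong\sHom(\pi_*\mcO_W,\omega_V)
\end{equation}
as $\pi_*\mcO_W$-modules. If $V$ is normal, then $\omega_V=\mcO_V(K_V)$, and $\mcO_V(D)$ is Cohen-Macaulay for every $\mbZ$-divisor $D$. Serre duality \cite[Theorem 5.71]{KM98} therefore reads
\[
H^i(V,D)\cong H^{2-i}(V,K_V-D)^*.
\]

\subsection{Bend and break}\label{sbs:bend}
We need the surface case of the Miyaoka-Mori theorem \cite{MM86}, \cite[Theorem II.5.8]{Kol96}. Let $V$ be a normal projective surface over an algebraically closed field, and $M$ an ample Cartier divisor on $V$. Let $C$ be a smooth projective curve in the smooth locus of $V$ with $K_V\cdot C<0$. Then every point of $C$ lies on a rational curve $R\subset V$ with
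\[
M\cdot R\leq 4\,\frac{M\cdot C}{-K_V\cdot C}.
\]

\subsection{KLT surfaces}\label{sbs:klt}
If $(X,\Delta\geq0)$ is a KLT surface pair, then the coefficients of $\Delta$ lie in $[0,1)$ by definition, and $X$ is $\mbQ$-factorial \cite[Corollary 4.11]{Tan18a}. We use the KLT condition in no other way.

\section{Lemmas and Propositions}
The first lemma is the source of the condition $p>3$. It will be applied to a possibly non-normal cover of $X$.

\begin{lemma}\label{lem:index}
Let $V$ be a projective surface over a field $k$, let $H$ and $L$ be Cartier divisors with $H$ ample and $L$ nef and big, and let $n$ be a positive integer. If there is a non-zero map $\omega_V\to\mcO_V(-H-nL)$, then $n\leq3$.
\end{lemma}

\begin{proof}
We first reduce to a normal surface over an algebraically closed field. Fix $n$, and consider all quadruples $(k,V,H,L)$ satisfying the hypotheses, with the field allowed to vary. Call the positive integer $H^2$ the \emph{degree} of the quadruple, and put $M=H+nL$. By Remark \ref{rmk:positivity} and Subsection \ref{sbs:duality}, the following two operations, in which $H$ and $L$ are pulled back, produce new quadruples.
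\begin{enumerate}
\item[(a)] Replace $V$ by $V_{k'}$, where $k'/k$ is a field extension for which $V_{k'}$ is integral. This preserves the degree.
\item[(b)] Replace $V$ by its normalization $\nu:W\to V$, viewed over the field $k_1=H^0(W,\mcO_W)$, which is the algebraic closure of $k$ in $K(V)$. This divides the degree by $[k_1:k]$.
\end{enumerate}
In (b) the required map is the composite
\[
\nu_*\omega_W\to\omega_V\to\mcO_V(-M)\to\nu_*\mcO_W(-\nu^*M),
\]
whose first arrow is evaluation at $1$ in \eqref{eqn:finite}. At the generic point the composite is non-zero and $K(V)$-linear. As its target is torsion free, it is $\nu_*\mcO_W$-linear.

Take a quadruple of least degree. By (b), $k$ is algebraically closed in $K(V)$. The minimal polynomial of any $a\in\bar k$ then stays irreducible over $K(V)$, because the coefficients of a monic factor are algebraic over $k$. So $K(V)\otimes_kk(a)$ is a field, and $V_{k(a)}$ is integral. By (a) it gives another quadruple of least degree, to which the same reasoning applies. Hence $V_{k'}$ is integral for every finite extension $k'/k$, and so $V_{\bar k}$ is integral. Applying (a) and then (b), we may assume that $k=\bar k$ and that $V$ is normal.

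The hypothesis now says that $-K_V\sim M+E$ with $E\geq0$. By Kodaira's lemma, $mL\sim A+G$ for some $m>0$, with $A$ ample and $G$ effective. A general hyperplane section $C$ is a smooth curve which lies in the smooth locus of $V$ and is not a component of $G$. It satisfies $-K_V\cdot C\geq M\cdot C>0$. By Subsection \ref{sbs:bend} there is a curve $R$ with $M\cdot R\leq4$ through a point of $C$ outside $G$. Since $R$ is not contained in $G$, the integer $L\cdot R$ is positive. Thus
\[
1+n\leq H\cdot R+nL\cdot R\leq4.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:frobenius}
Let $X$ be a normal del Pezzo surface over a field of characteristic $p>3$, and let $L$ be a nef and big Cartier divisor. Then for every $e>0$ the map $H^1(X,-L)\to H^1(X,-p^eL)$ induced by $f\mapsto f^{p^e}$ is injective.
\end{proposition}

\begin{proof}
By induction it is enough to treat $e=1$. Cover $X$ by affine open sets $U_i$ on which $L$ has equations $\ell_i$. Suppose that a \v{C}ech cocycle $(a_{ij})$ represents a non-zero class in the kernel. Then $a_{ij}^p=b_i-b_j$ with $b_i\in\Gamma(U_i,\mcO_X(-pL))$. In an algebraic closure of $K(X)$, put $z_i=b_i^{1/p}$ and $w_i=z_i/\ell_i$. We have
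\[
z_i-z_j=a_{ij}\qquad\text{and}\qquad w_i^p\in\mcO_X(U_i).
\]
In particular the field $K'=K(X)(z_i)$ does not depend on $i$. If $K'=K(X)$, then $w_i\in\mcO_X(U_i)$ by normality, and $(a_{ij})$ is a coboundary. So $K'$ has degree $p$ over $K(X)$.

Since $w_i=(\ell_j/\ell_i)w_j+a_{ij}/\ell_i$, the subalgebras $\mcO_{U_i}[w_i]$ of $K'$ agree on overlaps. They define a projective surface $V$ and a finite surjective morphism $\pi:V\to X$, such that $1,w_i,\dots,w_i^{p-1}$ is a basis of $\pi_*\mcO_V$ over $U_i$.

To compute $\omega_V$, write $f\in K'$ as a polynomial in $z_i$ of degree less than $p$ over $K(X)$, and let $\tau(f)$ be the coefficient of $z_i^{p-1}$. This does not depend on $i$, because $z_i-z_j\in K(X)$. For $0\leq r,s\leq p-1$, the value $\tau(w_i^rw_i^s)$ is $\ell_i^{1-p}$ if $r+s=p-1$, and is zero otherwise. Hence the pairing $(f,g)\mapsto\tau(fg)$ gives an isomorphism of $\pi_*\mcO_V$-modules
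\[
\pi_*\mcO_V\cong\sHom\bigl(\pi_*\mcO_V,\mcO_X((p-1)L)\bigr).
\]
By \eqref{eqn:finite} we get $\omega_V\cong\pi^*\mcO_X(K_X-(p-1)L)$. Now Lemma \ref{lem:index}, applied to $-\pi^*K_X$ and $\pi^*L$, gives $p-1\leq3$. This is impossible for a prime $p>3$.
\end{proof}

\begin{corollary}\label{cor:irregularity}
A normal del Pezzo surface $X$ over a field of characteristic $p>3$ has $H^1(X,\mcO_X)=0$.
\end{corollary}

\begin{proof}
Take $L=-K_X$. The group $H^1(X,\mcO_X)^*\cong H^1(X,K_X)$ embeds in $H^1(X,p^eK_X)\cong H^1(X,(1-p^e)K_X)^*$, which is zero for $e\gg0$ by Serre vanishing.
\end{proof}

The remaining results of this section hold over any field. The next lemma says when a curve can be added to a divisor without creating cohomology.

\begin{lemma}\label{lem:add}
Let $X$ be a normal $\mbQ$-factorial projective surface, $Z$ a $\mbZ$-divisor, and $C\subset X$ a curve with $(Z-K_X)\cdot C>0$. If $H^1(X,Z)=0$, then $H^1(X,Z+C)=0$.
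\end{lemma}

\begin{proof}
Put $N=K_X-Z$ and $\mathscr F=\mcO_X(N)/\mcO_X(N-C)$. By Serre duality and the exact sequence
\[
H^0(X,\mathscr F)\to H^1(X,N-C)\to H^1(X,N),
\]
it suffices to show that $H^0(X,\mathscr F)=0$. Choose $m>0$ with $mN$ Cartier. The rule $f\mapsto f^m$ defines a map of sheaves of sets
\[
\mathscr F\to\mcO_X(mN)/\mcO_X(mN-C)=\mcO_X(mN)|_C,
\]
because $f^m-g^m=(f-g)\sum_{r+s=m-1}f^rg^s$. Comparing orders along $C$, we see that a local section $f$ of $\mcO_X(N)$ lies in $\mcO_X(N-C)$ if and only if $f^m$ lies in $\mcO_X(mN-C)$. So this map takes non-zero sections to non-zero sections. But its target is a line bundle of negative degree on the integral curve $C$, and has no non-zero global section.
\end{proof}

\begin{proposition}\label{pro:effective}
Let $X$ be a normal $\mbQ$-factorial projective surface with $-K_X$ ample and $H^1(X,\mcO_X)=0$. Let $\Delta$ be a divisor with coefficients in $[0,1)$, and let $D\geq0$ be a $\mbZ$-divisor with $D-(K_X+\Delta)$ nef. Then $H^1(X,D)=0$.
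\end{proposition}

\begin{proof}
Let $Z$ be maximal among the $\mbZ$-divisors with $0\leq Z\leq D$ and $H^1(X,Z)=0$; the zero divisor is one of them. Suppose that $B=D-Z$ is not zero. By Lemma \ref{lem:add} and maximality,
\begin{equation}\label{eqn:stuck}
Z\cdot C\leq K_X\cdot C<0\quad\text{for every component $C$ of $B$.}
\end{equation}
In particular every component of $B$ occurs in $Z$. So there is a least real number $t\geq0$ for which
\[
G=tZ+\Delta-B
\]
is effective. Since $B$ is integral and the coefficients of $\Delta$ are less than $1$, we have $t>0$. By minimality of $t$, some component $C$ of $B$ does not occur in $G$, and therefore $G\cdot C\geq0$. For this curve, \eqref{eqn:stuck} gives
\[
(D-K_X-\Delta)\cdot C=(Z-K_X)\cdot C+tZ\cdot C-G\cdot C<0.
\]
This contradicts nefness. Hence $Z=D$.
\end{proof}

The last lemma is the usual adjunction computation for negative curves on a del Pezzo surface.

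\begin{lemma}\label{lem:nef}
Let $X$ be a regular del Pezzo surface, $\Delta$ a divisor with coefficients in $[0,1)$, and $L$ a $\mbZ$-divisor. If $L-\Delta$ is nef, then so is $L$.
\end{lemma}

\begin{proof}
Suppose that $L\cdot C<0$ for a curve $C$, and let $\delta$ be the coefficient of $C$ in $\Delta$. Then $\delta C^2\leq\Delta\cdot C\leq L\cdot C<0$. As $0\leq\delta<1$, it follows that $C^2<L\cdot C$.

Let $d=\dim_kH^0(C,\mcO_C)$. Since $C$ is a curve over the field $H^0(C,\mcO_C)$, the degree over $k$ of every line bundle on $C$ is a multiple of $d$. Hence $C^2<L\cdot C\leq-d$ and $K_X\cdot C\leq-d$. This contradicts the adjunction formula $K_X\cdot C+C^2=-2\chi(\mcO_C)\geq-2d$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic $p>3$, let $(X,\Delta\geq0)$ be a projective KLT surface pair over $k$, and let $D$ be a $\mbZ$-divisor with $D-(K_X+\Delta)$ nef and big. Suppose that $-K_X$ is an ample Cartier divisor, and that either
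\begin{enumerate}
\item $X$ is regular, or
\item $D$ is effective.
\end{enumerate}
Then $H^i(X,\mcO_X(D))=0$ for every $i>0$.
\end{theorem}

\begin{proof}
By Subsection \ref{sbs:klt}, $X$ is $\mbQ$-factorial and $\Delta$ has coefficients in $[0,1)$. The divisor $L=D-K_X$ is big, because $L-\Delta$ is big and $\Delta\geq0$. Hence $H^2(X,D)\cong H^0(X,-L)^*=0$, and only $i=1$ remains. By Corollary \ref{cor:irregularity} we have $H^1(X,\mcO_X)=0$, so Proposition \ref{pro:effective} settles case (2).

In case (1), $L$ is Cartier, and it is nef by Lemma \ref{lem:nef}. Thus $L^2>0$. Put $q=p^e$. Since $H^2(X,K_X+qL)\cong H^0(X,-qL)^*=0$, Riemann-Roch gives
\[
h^0(X,K_X+qL)\geq\chi(\mcO_X)+\tfrac12\,qL\cdot(qL+K_X)>0
\]
for $e\gg0$. Proposition \ref{pro:effective}, applied to a member of $|K_X+qL|$ and the zero boundary, shows that $H^1(X,K_X+qL)=0$. By duality $H^1(X,-qL)=0$, and then $H^1(X,-L)=0$ by Proposition \ref{pro:frobenius}. The last group is dual to $H^1(X,D)$.
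\end{proof}

\end{document}
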